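\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Harmonic functions for asymptotically homogeneous
transition kernels on $\Z^d$: the critical rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive harmonic functions of transition kernels on $\Z^d$,
$d\ge2$, whose jumps converge at infinity to those of a random walk
satisfying Cram\'er's condition. We determine how slow this convergence
may be for the Ney--Spitzer theorem to remain true, that is, for the
Martin boundary to be the sphere of directions. The critical rate is
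$\log\log|x|/|x|$. The critical constant, suitably normalised, is
$1/(4u_*)$, where $u_*\tanh u_*=1$, for every limiting walk and in
every dimension. Below this threshold no regularity of the kernel is
needed. Above it, one direction can carry several minimal harmonic
functions. We also find exact asymptotics for Green functions and
stationary distributions.
\end{abstract}

\section{Introduction}

Consider a nonnegative kernel $Q$ on $\Z^d$, $d\ge2$, whose rows need
not sum to one. A function $h\ge0$ is {\it harmonic} if $Qh=h$. A positive
harmonic function is {\it minimal} if every harmonic function below it
is a multiple of it. Unless stated otherwise, $Q$ is irreducible and
transient, so that
$$
0<G(x,y):=\sum_{n=0}^\infty Q^n(x,y)<\infty .
$$
Every harmonic function is then a mixture of limits, as $y\to\infty$,
of the Martin kernel $K(x,y):=G(x,y)/G(0,y)$.

These limits are known for a homogeneous kernel $Q(x,x+z)=\mu(z)$. Let
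$\mu$ be a finite measure whose support generates $\Z^d$ as a semigroup,
and put $\varphi(a):=\sum_z\mu(z)e^{a\cdot z}$. We always assume
Cram\'er's condition in the following form:
$$
\inf\varphi<1,\quad\mbox{and $\varphi$ is finite in a neighbourhood of }
D:=\{a:\varphi(a)\le1\}.
$$
For every unit vector $\theta$ there is a unique point
$a(\theta)\in\partial D$ such that $m(\theta):=\nabla\varphi(a(\theta))$
is a positive multiple of $\theta$, see Hennequin \cite{He}. It depends
smoothly on $\theta$, since the Hessian of $\varphi$ is positive
definite. Write $\hat y:=y/|y|$ and
$\rho(y):=\max_{a\in D}a\cdot y=a(\hat y)\cdot y$. Ney and Spitzer
\cite{NS} proved that $K(x,y)\to e^{a(\theta)\cdot x}$ as $y\to\infty$
and $\hat y\to\theta$. Thus each direction carries exactly one minimal
harmonic function.

We are interested in kernels that are homogeneous only in the limit.
This means that, for some $\eta>0$, the quantity
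$$
\varepsilon(x):=\sum_z|Q(x,x+z)-\mu(z)|\,e^{\rho(z)+\eta|z|}
$$
is finite and tends to zero as $x\to\infty$. On the half-line, the
effect of the rate of convergence was studied by Denisov, Korshunov and
Wachtel \cite{DKW}, following Borovkov and Korshunov \cite{BK} and Foley
and McDonald \cite{FM}; see also the monograph \cite{DKWbook}. It was
shown in \cite{DKW} that the relevant quantity is the excess of total
mass left after the exponential change of measure. The homogeneous
asymptotics persist if this excess is summable, and they acquire an
explicit correction if it is non-summable but regular. In higher
dimensions a more basic question comes first. How slowly may the jumps
converge if there is still to be one harmonic function for each
direction?

The answer involves the excess of mass in the direction of the current
position,
$$
\delta(x):=\sum_zQ(x,x+z)e^{a(\hat x)\cdot z}-1,\qquad \delta(0):=0,
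$$
which satisfies $|\delta(x)|\le\varepsilon(x)$. Only its local
oscillation matters. Put
$$
\omega(x):=\max\bigl\{|\delta(y)-\delta(x)|:\ |y-x|\le\sqrt{|x|}\log|x|\bigr\},
\qquad
\kappa(Q):=\limsup_{x\to\infty}\frac{|x|\,\omega(x)}{|m(\hat x)|\log\log|x|}.
$$
Let $u_*=1.1996\ldots$ be the positive root of $u\tanh u=1$. Our main
result, Theorem \ref{th:main}, states that the Martin boundary is the
sphere of directions whenever
\begin{equation}\label{rate}
\varepsilon(x)\le C(1+|x|)^{-\alpha}\quad\mbox{for some }\alpha>1/2
\end{equation}
and
\begin{equation}\label{subcrit}
\kappa(Q)<\kappa_*:=\frac1{4u_*}=0.2083\ldots
\end{equation}
In particular, it suffices that $\varepsilon(x)=o(\log\log|x|/|x|)$.
Theorem \ref{th:sharp} shows, for every $\mu$, that here $o$ cannot be
replaced by $O$, that $\kappa_*$ cannot be increased, and that the
exponent $1/2$ cannot be decreased.

In Section \ref{sec:stat} we turn to stationary distributions, which
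were the motivation for \cite{DKW}. Extend $\delta$ to $\R^d$ by
multilinear interpolation and put
$$
A(y):=\frac1{|m(\hat y)|}\int_0^{|y|}\delta(t\hat y)\,dt,\qquad A(0):=0 .
$$
When $\omega$ has a decreasing integrable majorant, we obtain
asymptotics of the form $c|y|^{-(d-1)/2}e^{-\rho(y)+A(y)}$ for Green
functions and, in directions where the boundary does not dominate, for
stationary distributions.

The threshold has the following informal explanation. In logarithmic
time, the diffusively rescaled deviation of a path from its ray is an
Ornstein--Uhlenbeck process. A perturbation of critical size can split
its potential well into two wells, with a barrier that grows like the
logarithm of the new time. As in simulated annealing (Hajek \cite{Ha}),
the constant in front of this logarithm decides whether the barrier is
crossed infinitely often. The main point is to show that no
perturbation satisfying \eqref{subcrit}, however irregular, can keep two
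families of paths apart. This is done in Proposition \ref{pro:min} by
exchanging the endpoints of two independent paths.

\section{Underlying Markov chains}\label{sec:chains}

We take $\alpha<1$, and $\eta$ so small that
$\sum_z\mu(z)e^{\rho(z)+2\eta|z|}<\infty$. Passing from $Q$ to $(I+Q)/2$
doubles $G$ and halves $m$ and $\delta$. It does not change $D$, $K$,
$A$, $\kappa(Q)$, harmonic functions or invariant measures. So, outside
Section \ref{sec:sharp}, we may and do assume that $\mu(0)>0$. The
{\it weight} of a path is the product of the entries of $Q$ along it.
Positive constants $c$ and $C$ may change from line to line.

For $b$ within distance $\eta/2$ of $\partial D$, let $m_b$ and
$\Sigma_b$ be the mean and the covariance matrix of the distribution
$\mu_b(z):=\mu(z)e^{b\cdot z}/\varphi(b)$. The classical local limit
theorem \cite[\S22]{BR} gives, uniformly in $z$ and in this compact set
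of $b$,
\begin{equation}\label{llt}
\mu_b^{*n}(z)=\frac{\exp\{-(z-nm_b)\cdot\Sigma_b^{-1}(z-nm_b)/2n\}}
{(2\pi n)^{d/2}\sqrt{\det\Sigma_b}}+O(n^{-(d+1)/2}).
\end{equation}
We first check that it survives small perturbations.

\begin{proposition}\label{pro:llt}
Let $X_n$ be a Markov chain on $\Z^d$ whose kernel $P$ satisfies
\begin{equation}\label{close}
\sup_x\sum_z|P(x,x+z)-\mu_b(z)|e^{\eta|z|/2}\le\epsilon\le1,
\end{equation}
and let $M_n:=\sum_{k<n}(X_{k+1}-\E\{X_{k+1}\mid X_k\})$. Then
\begin{equation}\label{bern}
\P_x\{|M_n|>t\sqrt n+t^2\}\le Ce^{-ct^2},\quad t>0,
\end{equation}
and, provided that $n\ge1$ and $\epsilon\sqrt n\le c$,
\begin{equation}\label{duh}
|P^n(x,y)-\mu_b^{*n}(y-x)|\le C\epsilon\sqrt n\cdot n^{-d/2}.
\end{equation}
The constants depend only on $\mu$ and $\eta$.
\end{proposition}

\begin{proof}
The bound \eqref{bern} is Bernstein's inequality for a martingale whose
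increments have a uniformly bounded conditional exponential moment.

Write $p_i:=\mu_b^{*i}$. Some power of $\mu_b$ dominates a multiple of
the uniform distribution on $\{0,1\}^d$. Hence, apart from an
exponentially small mass, $p_i$ has as a convolution factor a product of
binomial distributions of order $\lfloor ci\rfloor$. Therefore
$\|p_i\|_\infty\le C_1(i+1)^{-d/2}$ and
$$
\|p_i(\cdot-z)-p_i\|_\infty\le\frac{C|z|}{(i+1)^{(d+1)/2}},\qquad
\|p_i(\cdot-z)-p_i\|_1\le\frac{C|z|}{(i+1)^{1/2}}.
$$
By telescoping, $P^n(x,y)-p_n(y-x)=\sum_{k<n}(P^kF_{n-1-k})(x)$, where
$$
F_i(w):=\sum_z\bigl(P(w,w+z)-\mu_b(z)\bigr)\bigl(p_i(y-w-z)-p_i(y-w)\bigr).
$$
The term $p_i(y-w)$ could be inserted because both kernels are
stochastic. The first factor is at most $\epsilon e^{-\eta|z|/2}$ in
absolute value, so
$\|F_i\|_\infty\le C\epsilon(i+1)^{-(d+1)/2}$ and
$\|F_i\|_1\le C\epsilon(i+1)^{-1/2}$.

Assume by induction that all entries of $P^k$ are at most
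$2C_1k^{-d/2}$ for $1\le k<n$. Using the bound on $\|F_i\|_\infty$ for
$k\le n/2$ and the bound on $\|F_i\|_1$ for $k>n/2$, we get
\eqref{duh}. If $\epsilon\sqrt n$ is small enough, \eqref{duh} gives the
inductive assumption for $k=n$.
\end{proof}

The next two propositions will be applied both to the whole lattice and
to a part of it. Let $\Theta$ be a compact set of directions lying in an
open cone $\mathcal C$. Let $E\subset\Z^d$ contain all but finitely many
lattice points of $\mathcal C$. We assume that \eqref{rate} holds on $E$
and that
\begin{equation}\label{omega}
\omega(x)=O(\log\log|x|/|x|)\quad\mbox{as }x\to\infty\mbox{ in }\mathcal C.
\end{equation}
We also assume that $\varepsilon(x)\le\varepsilon_0$ on $E$, where
$\varepsilon_0$ is sufficiently small in terms of $\mu$, $\eta$,
$\Theta$ and $\mathcal C$. This can be arranged by deleting a finite set
from $E$. The constants $c_0$, $c_1$, $C_0$ below depend only on $\mu$,
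$\eta$, $\Theta$, $\mathcal C$. All estimates in this section are
uniform in $\theta\in\Theta$.

Given $\theta$, we abbreviate $a=a(\theta)$, $m=m(\theta)$,
$\Sigma=\Sigma_a$, and put $\langle x,y\rangle:=x\cdot\Sigma^{-1}y$ and
$\|x\|^2:=\langle x,x\rangle$. As in \cite{DKW}, we split the tilted
kernel into its total mass and a stochastic kernel. For $x\in E$ let
$$
V(x):=\log\sum_zQ(x,x+z)e^{a\cdot z},\qquad
P(x,x+z):=Q(x,x+z)e^{a\cdot z-V(x)}.
$$
For $x\notin E$ let $V(x):=0$ and $P(x,x+z):=\mu_a(z)$. The chain $X_n$
with kernel $P$ is the {\it underlying chain} in direction $\theta$. Its
row at $x\in E$ is within $O(\varepsilon(x))$ of $\mu_a$ in the norm of
\eqref{close}. Since $\varphi(a)=\varphi(a(\hat x))=1$, both
$e^{V(x)}-1$ and $\delta(x)$ are values of the Laplace transform of
$Q(x,x+\cdot)-\mu$. Hence
\begin{equation}\label{Vdelta}
|V(x)-\delta(x)|\le C|x|^{-\alpha}|\hat x-\theta|+C|x|^{-2\alpha},
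\quad x\in E\setminus\{0\}.
\end{equation}

Let $\nu$ be a measure on $E$ such that
\begin{equation}\label{nu}
\sup_{\theta\in\Theta}\sum_x\nu(x)e^{a\cdot x+\eta|x|/2}<\infty .
\end{equation}
Let $\P$ be the finite measure $\sum_x\nu(x)e^{a\cdot x}\P_x$, and let
$\E$ be the corresponding integral. Put
$$
v_n:=\int_n^{n+1}\delta(tm)\,dt,\qquad
Z_n:=\exp\Bigl\{\sum_{k<n}(V(X_k)-v_k)\Bigr\}\I\{X_0,\ldots,X_n\in E\}.
$$
Then $v_0+\ldots+v_{n-1}=A(nm)$. If $Q_E$ is the restriction of $Q$ to
$E\times E$, we have
\begin{equation}\label{FK}
\nu Q_E^n(y)=e^{-a\cdot y+A(nm)}\,\E\{Z_n;X_n=y\},
\end{equation}
and the same identity holds with both sides restricted to any set of
paths.

One random variable will control the whole trajectory. Put
$\lambda_t:=(\log(t+3))^{2/3}$, and let $r$ be the least number in
$[1,\infty)$ such that
$$
|X_0|\le r^2\quad\mbox{and}\quad
|M_n|\le(r+\lambda_n)\sqrt n+(r+\lambda_n)^2\quad\mbox{for all }n.
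$$
The series $\sum e^{-c\lambda_n^2}$ converges for every $c>0$, so
\eqref{bern} and \eqref{nu} give
\begin{equation}\label{rtail}
\P\{r>t\}\le Ce^{-c_0t^2}.
\end{equation}
Fix $c_1<\min|m|/3$ such that the balls $\{|x-m|\le3c_1\}$,
$\theta\in\Theta$, lie in $\mathcal C$. For large $n$ let
$$
\gamma_n:=n^{-1/2-\alpha}\log n+
\max\{\omega(x):\ |x-nm|\le2c_1n\mbox{ for some }\theta\in\Theta\}.
$$

\begin{proposition}\label{pro:path}
For all $n$,
\begin{equation}\label{dev}
|X_n-nm|\le C\bigl((r+\lambda_n)\sqrt n+r^2\bigr).
\end{equation}
There is a time of the form $n_*=C_0r^2+C$ such that
\begin{gather}
X_n\in E\quad\mbox{and}\quad
|V(X_n)-v_n|\le C\gamma_n(1+r/\log n)\quad\mbox{for }n\ge n_*,\label{late}\\
\sum_{n<n_*}|V(X_n)-v_n|\le c_0r^2/8+C.\label{early}
\end{gather}
Moreover, there are points $x_\theta$, taking finitely many values, such
that
\begin{equation}\label{stay}
\P_{x_\theta}\{X_n\in E\mbox{ for all }n\ge0\}\ge1/2.
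\end{equation}
\end{proposition}

\begin{proof}
The difference $X_n-X_0-nm-M_n$ is the sum of the deviations of the
local drifts from $m$. For small $\varepsilon_0$ its length is at most
$c_1n/2$. By the definition of $r$, we then have $|X_n-nm|\le c_1n$ for
$n\ge n_*$, if the constants in $n_*$ are large enough. For such $n$,
$X_n\in E$ and $\varepsilon(X_n)\le Cn^{-\alpha}$. So the sum of the
deviations is in fact at most $Cn_*+Cn^{1-\alpha}$, which proves
\eqref{dev}.

For $n\ge n_*$, \eqref{dev} becomes $|X_n-nm|\le C(r+\lambda_n)\sqrt n$.
The number $v_n$ is an average of values of $\delta$ at lattice points
within a bounded distance of $nm$. Each of these points can be joined to
$X_n$, inside the ball $\{|x-nm|\le2c_1n\}$, by at most $C(1+r/\log n)$
steps of the length allowed in the definition of $\omega$. Together with
\eqref{Vdelta}, this gives \eqref{late}.

The sum in \eqref{early} is at most
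$2\varepsilon_0(n_*+1)+Cn_*^{1-\alpha}$. This gives the required bound
if $2\varepsilon_0C_0\le c_0/16$.

Finally, let $x_\theta$ be a lattice point nearest to $Rm$, where $R$ is
large. The chain started there can be outside $E$ at time $n$ only if
$|M_n|\ge c_1(R+n)/2$. By \eqref{bern}, the probability that this ever
happens is $O(e^{-cR})$.
\end{proof}

Now we prescribe the endpoint of the path.

\begin{proposition}\label{pro:end}
Let $y\to\infty$ with $\theta:=\hat y\in\Theta$. Put $N:=|y|/|m|$ and
$\lambda:=\lambda_N$. Then
\begin{equation}\label{bad}
\sum_ne^{A(nm)-A(y)}\,\E\{Z_n;X_n=y,\ r>\lambda\}\le Ce^{-c_0\lambda^2/2}.
\end{equation}
On the event $\{X_n=y,\ r\le\lambda\}$ we have
$|n-N|\le C\lambda\sqrt N$, $A(nm)-A(y)=o(1)$ and
\begin{equation}\label{good}
\max_{k\le n}|X_k-km|\le C\lambda\sqrt N,\qquad
\sum_{k<n}|V(X_k)-v_k|\le c_0\lambda^2/4 .
\end{equation}
Further, fix $\beta\in(1/(2\alpha),1)$ and put $s:=\lfloor N^\beta\rfloor$.
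Uniformly in $|w-sm|\le C\lambda\sqrt s$ and $|n-N|\le C\lambda\sqrt N$,
\begin{equation}\label{hit}
\P_w\{X_{n-s}=y\}=
\frac{e^{-(n-N)^2\|m\|^2/2N}+O(N^{-c})}{(2\pi N)^{d/2}\sqrt{\det\Sigma}} .
\end{equation}
\end{proposition}

\begin{proof}
If $X_n=y=Nm$, then \eqref{dev} gives
$|n-N|\le C((r+\lambda_n)\sqrt n+r^2)$. In particular $n\le C(N+r^2)$.
Since $|\delta(tm)|\le C(1+t)^{-\alpha}$ and $\alpha>1/2$,
$$
|A(nm)-A(y)|\le C|n-N|\max(n,N)^{-\alpha}\le r^2N^{-c}.
$$
By \eqref{omega}, \eqref{late} and \eqref{early}, with $n':=\max(n,N)$,
\begin{align*}
\sum_{k<n}|V(X_k)-v_k|
&\le c_0r^2/8+C\log n'\log\log n'+Cr(\log\log n')^2\\
&\le(c_0/8+o(1))\max(r,\lambda)^2 .
\end{align*}
These bounds and \eqref{dev} give all the assertions about the event
$\{X_n=y,\ r\le\lambda\}$. At most $C(N+r^2)$ values of $n$ satisfy
$X_n=y$. So, for large $N$, the sum in \eqref{bad} is at most
$\E\{e^{c_0r^2/2};r>\lambda\}$, and \eqref{bad} follows from
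\eqref{rtail}.

To prove \eqref{hit}, replace the rows of $P$ in the ball
$\{|x|<s|m|/2\}$ by $\mu_a$. The new kernel satisfies \eqref{close} with
$\epsilon=Cs^{-\alpha}$, and $\epsilon\sqrt N\le N^{-c}$. The new chain
started at $w$ can be in this ball at time $k$ only if
$|M_k|\ge c(s+k)$. Hence the replacement changes probabilities by
$O(e^{-cs})$. It remains to apply \eqref{duh} and \eqref{llt}.
\end{proof}

\section{On harmonic functions below the critical rate}\label{sec:main}

Throughout this section \eqref{rate} holds on $\Z^d$ and
$\kappa(Q)<\infty$. We take for $\Theta$ the unit sphere and for $E$ the
complement of a large ball centred at the origin. For a positive
harmonic function $h$, let $\P^h$ be the law of the chain with kernel
$Q(x,y)h(y)/h(x)$ started at $0$.

The inequality $Q^n(x',x)G(x,y)\le G(x',y)$ shows that, for fixed $x$,
the function $K(x,\cdot)$ is bounded away from zero and infinity. So
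every sequence $y_k\to\infty$ has a subsequence along which
$K(\cdot,y_k)$ converges to a positive function. We begin by locating
the paths associated with such a limit. The idea of straightening all
initial segments of a path at once comes from Newman's work on
first-passage percolation \cite{Ne}; for polymers it was used by Bakhtin
and Li \cite{BL}.

\begin{proposition}\label{pro:loc}
Suppose that $y_k\to\infty$, $\hat y_k\to\theta$ and $K(\cdot,y_k)\to h$.
Then $h$ is harmonic and
\begin{equation}\label{tube}
|X_n-nm(\theta)|=O(\lambda_n\sqrt n)\quad\P^h\mbox{-a.s.}
\end{equation}
\end{proposition}

\begin{proof}
We first need a lower bound. Apply Proposition \ref{pro:end} to a
distant point $y$, with $\nu$ the unit mass at $x_{\hat y}$ and
$n=\lceil N\rceil$. If $r\le\lambda$, then $n_*\le s$. Therefore
\begin{align*}
&\P_{x_{\hat y}}\{X_0,\ldots,X_n\in E,\ X_n=y,\ r\le\lambda\}\\
&\qquad\ge\P_{x_{\hat y}}\{X_0,\ldots,X_s\in E,\ |X_s-sm|\le C\lambda\sqrt s,\ X_n=y\}
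-\P_{x_{\hat y}}\{r>\lambda\}\ \ge\ cN^{-d/2},
\end{align*}
by \eqref{rtail}, \eqref{dev}, \eqref{stay} and \eqref{hit}. Combine
this with \eqref{FK} and \eqref{good}, and join $0$ to $x_{\hat y}$ by a
fixed path. We find a number $n(y)$ such that
\begin{equation}\label{lower}
Q^{n(y)}(0,y)\ge e^{-\rho(y)+A(y)-c_0\lambda^2/3}.
\end{equation}

Let $\P^y$ be the distribution on finite paths $X_0=0,X_1,\ldots,X_T=y$
which is proportional to their weight. Let $\sigma-1$ be the time of the
last visit to $\Z^d\setminus E$. The measure
\begin{equation}\label{entr}
\nu(x):=\sum_{x'\notin E}G(0,x')Q(x',x),\quad x\in E,
\end{equation}
satisfies \eqref{nu}. Call a path $x_0,\ldots,x_n=w$ in $E$
{\it straight} if
$$
\max_{j\le n}|x_j-jm(\hat w)|\le C\lambda_{|w|}\sqrt{|w|},
$$
where $C$ is so large that the first bound in \eqref{good} implies
straightness. By \eqref{FK}, \eqref{bad} and \eqref{lower}, the paths
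that start from $\nu$, end at a distant point $w$ and are not straight
have total weight at most $Ce^{-c\lambda_{|w|}^2}Q^{n(w)}(0,w)$. Since
$Q^{n(w)}(0,w)G(w,y)\le G(0,y)$, we obtain
$$
\P^y\{\mbox{for some }n\ge\sigma,\ X_n=w\mbox{ and }(X_\sigma,\ldots,X_n)
\mbox{ is not straight}\}\le Ce^{-c\lambda_{|w|}^2}.
$$
The right-hand side is summable over $w\in\Z^d$. In addition, for every
fixed $w$,
$$
\sup_y\P^y\{X_n=w\mbox{ for some }n\ge n_0\}
\le\sup_yK(w,y)\sum_{n\ge n_0}Q^n(0,w)\to0\quad\mbox{as }n_0\to\infty .
$$
So, given $\epsilon>0$, we can choose a large $R$ and then $n_0\ge2$
such that the following event has $\P^y$-probability at least
$1-\epsilon$ for all $|y|>R$: we have $\sigma\le n_0$, $|X_n|>R$ for
$n_0\le n\le T$, and every segment $(X_\sigma,\ldots,X_n)$ with
$|X_n|>R$ is straight.

On this event $T\ge c|y|$. If $n_0^2\le n\le T$, then straightness at
the endpoint gives $cn\le|X_n|\le Cn$, and hence
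$$
|X_j/j-m(\hat X_n)|\le C\lambda_n/\sqrt n\quad\mbox{for }n/2\le j\le n .
$$
In particular, $|X_j/j-X_n/n|\le C\lambda_n/\sqrt n$ for these $j$.
Adding such bounds along the times $n,2n,4n,\ldots,T$, we get
$$
|X_n-nm(\hat y)|\le C_2\lambda_n\sqrt n\quad\mbox{for }n_0^2\le n\le T .
$$

Fix $n\ge n_0^2$. Let $W_n(w)$ be the total weight of the paths of
length $n$ from $0$ to $w$ such that
$|x_j-jm(\theta)|\le2C_2\lambda_j\sqrt j$ for $n_0^2\le j\le n$. We have
shown that $\sum_wW_n(w)K(w,y_k)\ge1-\epsilon$ for large $k$. The
function $W_n$ has finite support, so
\begin{equation}\label{Wn}
\sum_wW_n(w)h(w)\ge1-\epsilon\quad\mbox{for all }n\ge n_0^2 .
\end{equation}
By Fatou's lemma $Qh\le h$, so $Q^nh(0)$ is nonincreasing and starts at
$h(0)=1$. As $\epsilon$ is arbitrary, \eqref{Wn} shows that $Q^nh(0)=1$
for all $n$. By irreducibility, $Qh=h$. The left-hand side of \eqref{Wn}
is now a $\P^h$-probability. Letting $n\to\infty$ and then
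$\epsilon\to0$, we obtain \eqref{tube}.
\end{proof}

Fix $\theta$ and put $\widetilde Q(x,y):=Q(x,y)e^{a\cdot(y-x)}$. Consider
the narrow and the wide tube with sections
$$
\mathcal T_n:=\{x\in\Z^d:|x-nm|\le\sqrt n(\log n)^{3/4}\},\qquad
\mathcal T'_n:=\{x\in\Z^d:|x-nm|\le\sqrt n(\log n)^{4/5}\}.
$$
Let $v_n^-$ and $v_n^+$ be the minimum and the maximum of $V$ on
$\mathcal T'_n$. For $s<s'$, let $H_{s,s'}(x,y)$ be the total
$\widetilde Q$-weight of the paths $x_s=x,\ldots,x_{s'}=y$ such that
$x_n\in\mathcal T'_n$ for all $n$.

\begin{proposition}\label{pro:gauss}
Let $s$ be large, and let $s'/s$ stay in a compact subset of
$(1,\infty)$. Then, for $x\in\mathcal T_s$ and $y\in\mathcal T_{s'}$,
$$
\sum_{n=s}^{s'-1}v_n^--C\ \le\
\log\bigl(s^{d/2}H_{s,s'}(x,y)\bigr)+\frac{\|y-x-(s'-s)m\|^2}{2(s'-s)}
\ \le\ \sum_{n=s}^{s'-1}v_n^++C .
$$
\end{proposition}

\begin{proof}
Put $l:=s'-s$ and choose $b$ with $m_b=(y-x)/l$. Then
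$|b-a|\le Cs^{-1/2}\log s$. For $|w|\ge s|m|/2$,
$$
\sum_zQ(w,w+z)e^{b\cdot z}
=\varphi(b)+e^{V(w)}-1+O(s^{-\alpha}|b-a|)
=\varphi(b)e^{V(w)+o(1/s)} .
$$
Let $P'$ be the stochastic kernel whose rows are proportional to
$Q(w,w+z)e^{b\cdot z}$ for these $w$ and are equal to $\mu_b$ elsewhere.
It satisfies \eqref{close} with $\epsilon=Cs^{-\alpha}$. The
$\widetilde Q$-weight of a path counted in $H_{s,s'}(x,y)$ is its
$P'$-probability multiplied by
$$
\varphi(b)^le^{-(b-a)\cdot(y-x)}\exp\Bigl\{\sum_{n=s}^{s'-1}V(x_n)+o(1)\Bigr\}.
$$
By Taylor's formula,
$$
l\log\varphi(b)-(b-a)\cdot(y-x)=-\|y-x-lm\|^2/2l+O(l|b-a|^3),
$$
and the remainder tends to zero. By \eqref{llt} and \eqref{duh},
$(P')^l(x,y)$ lies between two positive multiples of $s^{-d/2}$.

It remains to see that the restriction to the wide tube is harmless.
The point $x+jm_b$, $j\le l$, is within $C\sqrt s(\log s)^{3/4}$ of
$(s+j)m$, and the deviations of the local drifts from $m_b$ add up to
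$O(s^{1-\alpha})$. So the chain leaves the wide tube only if
$|M_j|\ge c\sqrt s(\log s)^{4/5}$ for some $j\le l$. By \eqref{bern},
this has probability at most $Cse^{-c(\log s)^{8/5}}=o(s^{-d/2})$.
\end{proof}

We come to the central step, in which the constant $\kappa_*$ appears.
Cross-ratios of a positive kernel are a classical tool for proving
uniqueness, going back to Birkhoff \cite{Bi}. Here they are evaluated
along two independent random paths and then averaged over scales.

\begin{proposition}\label{pro:min}
If $\kappa(Q)<\kappa_*$, then every positive harmonic function
satisfying \eqref{tube} is minimal.
\end{proposition}

\begin{proof}
Fix $\kappa\in(\kappa(Q),\kappa_*)$. For large $n$, any two points
$x,x'\in\mathcal T_n'$ satisfy $|x-x'|\le\sqrt{|x|}\log|x|$. By
\eqref{Vdelta}, $V-\delta=o(1/n)$ on $\mathcal T_n'$. Hence
\begin{equation}\label{osc}
v_n^+-v_n^-\le\kappa\,\frac{\log\log n}{n}\quad\mbox{for large }n.
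\end{equation}
Choose $L$ with $4u_*<L<1/\kappa$. Then $L/4>\coth(L/4)$, so there are
an integer $k\ge2$ and $\epsilon>0$ such that, with $\tau:=L/k$,
\begin{equation}\label{pos}
\tfrac12\bigl(k\tanh(\tau/4)-\coth(L/4)\bigr)-(k-1)\epsilon>0 .
\end{equation}
Put $t_j:=\lfloor e^{j\tau}\rfloor$ and
$\zeta_j(x):=(x-t_jm)/\sqrt{t_j}$. Write $H_j:=H_{t_j,t_{j+1}}$ and
$H_j^*:=H_{t_j,t_{j+k}}$. Let $g_j$ be the probability distribution on
$\Z^d$ proportional to $e^{-\epsilon\|\zeta_j(x)\|^2}$, so that
\begin{equation}\label{gj}
\log\bigl(t_j^{d/2}g_j(x)\bigr)=-\epsilon\|\zeta_j(x)\|^2+O(1).
\end{equation}

Suppose that $h$ satisfies \eqref{tube}, $h(0)=1$, and $h$ is not
minimal. Then there is a harmonic function $h'\le h$ such that $f:=h'/h$
is not constant. Under $\P^h$, the sequence $f(X_n)$ is a martingale
with values in $[0,1]$. By irreducibility its limit is non-degenerate.
Let $X$ and $Y$ be independent chains with law $\P^h$; in this proof
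$\E$ refers to their joint law. There are numbers $f_1<f_2$ and a large
$j_0$ such that the event
$$
\Omega_0:=\{X_n,Y_n\in\mathcal T_n,\ f(X_n)\le f_1,\ f(Y_n)\ge f_2
\ \mbox{ for all }n\ge t_{j_0}\}
$$
has positive probability. Write $x_i:=X_{t_i}$ and $y_i:=Y_{t_i}$. On
$\Omega_0$ define, for $j\ge j_0$,
$$
R_j:=\frac{H_j^*(x_j,y_{j+k})\,H_j^*(y_j,x_{j+k})\,
\prod_{i=j+1}^{j+k-1}g_i(x_i)g_i(y_i)}
{\prod_{i=j}^{j+k-1}H_i(x_i,x_{i+1})\,H_i(y_i,y_{i+1})} .
$$
We shall obtain incompatible upper and lower bounds for these ratios.

{\it Upper bound.} The probability that $X$ takes given values
$x_j,\ldots,x_{j+k}$ at the times $t_j,\ldots,t_{j+k}$, and stays in the
wide tube in between, is
$$
\widetilde Q^{t_j}(0,x_j)\prod_{i=j}^{j+k-1}H_i(x_i,x_{i+1})\cdot
h(x_{j+k})e^{-a\cdot x_{j+k}} .
$$
The same holds for $Y$. So, when we estimate $\E\{R_j;\Omega_0\}$, the
denominator of $R_j$ cancels. The sums over the intermediate points are
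at most one, and $H_j^*\le\widetilde Q^{t_{j+k}-t_j}$. What remains are
two transition probabilities with exchanged endpoints:
$$
\E\{R_j;\Omega_0\}\le
\P^h\{f(X_{t_j})\le f_1,\ f(X_{t_{j+k}})\ge f_2\}\;
\P^h\{f(X_{t_j})\ge f_2,\ f(X_{t_{j+k}})\le f_1\}.
$$
By the inequalities of Cauchy--Schwarz and Chebyshev, and by the
orthogonality of martingale increments,
$$
\sum_j\E\{\sqrt{R_j};\Omega_0\}
\le\sum_j\frac{\E(f(X_{t_{j+k}})-f(X_{t_j}))^2}{(f_2-f_1)^2}
\le\frac{k}{(f_2-f_1)^2}.
$$
We may therefore fix an outcome in $\Omega_0$ for which
\begin{equation}\label{summ}
\sum_{j\ge j_0}\sqrt{R_j}<\infty .
\end{equation}

{\it Lower bound.} Let $s=t_j$, $s'=t_{j+i}$ and $t=i\tau$, where
$i\in\{1,k\}$. Put $\zeta=\zeta_j(x)$ and $\zeta'=\zeta_{j+i}(y)$. Up to
an error $o(1)$ caused by rounding, the quadratic term in Proposition
\ref{pro:gauss} equals
$$
\frac{\|e^{t/2}\zeta'-\zeta\|^2}{2(e^t-1)}
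=\frac{\|\zeta'\|^2-\|\zeta\|^2}4+\mathcal M_t(\zeta,\zeta'),
$$
where
$$
\mathcal M_t(\zeta,\zeta'):=
\frac{\cosh(t/2)(\|\zeta\|^2+\|\zeta'\|^2)-2\langle\zeta,\zeta'\rangle}{4\sinh(t/2)}
$$
is the quadratic form in Mehler's formula. It satisfies
\begin{equation}\label{mehler}
\tfrac14\tanh(t/4)(\|\zeta\|^2+\|\zeta'\|^2)\le\mathcal M_t(\zeta,\zeta')
\le\tfrac14\coth(t/4)(\|\zeta\|^2+\|\zeta'\|^2).
\end{equation}
Apply Proposition \ref{pro:gauss} and \eqref{gj} to all the factors of
$R_j$. The numerator and the denominator have $2k$ factors each, so the
powers of $t_j$ cancel. The terms $(\|\zeta'\|^2-\|\zeta\|^2)/4$
telescope and cancel too. By \eqref{osc}, the sum of $v_n^+-v_n^-$ over
$t_j\le n<t_{j+k}$ is at most $\kappa L\log j+C$. Put
$I_j:=\|\zeta_j(x_j)\|^2+\|\zeta_j(y_j)\|^2$. Using the lower bound of
\eqref{mehler} for the denominator and the upper bound for the
numerator, we get
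\begin{align}
\log R_j&\ge-2\kappa L\log j-C
+\frac{\tanh(\tau/4)}4\sum_{i=0}^{k-1}(I_{j+i}+I_{j+i+1})\nonumber\\
&\hspace{20mm}-\frac{\coth(L/4)}4(I_j+I_{j+k})
-\epsilon\sum_{i=1}^{k-1}I_{j+i}\nonumber\\
&=:-2\kappa L\log j-C+\sum_{i=0}^kb_iI_{j+i}.\label{logR}
\end{align}
The coefficients $b_i$ do not depend on $j$, and their sum is the
positive number in \eqref{pos}.

{\it Averaging.} Take the weights $w_j:=(1-q)q^{j-j_0}$, $j\ge j_0$, and
let $q\uparrow1$. The series below converge absolutely, because
$I_j=O(j^{3/2})$ in the narrow tube. Since $\sum_ib_iq^{-i}>0$ for $q$
close to $1$,
$$
\sum_jw_j\sum_{i=0}^kb_iI_{j+i}
=\Bigl(\sum_{i=0}^kb_iq^{-i}\Bigr)\sum_jw_jI_j+O(1-q)\ge-O(1).
$$
By concavity of the logarithm, $\sum_jw_j\log j\le\log\frac1{1-q}+O(1)$.
Thus \eqref{logR} yields
$$
\sum_jw_j\log\sqrt{R_j}\ge-\kappa L\log\frac1{1-q}-O(1).
$$
On the other hand, concavity and \eqref{summ} give
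$$
\sum_jw_j\log\sqrt{R_j}\le\log\sum_jw_j\sqrt{R_j}\le-\log\frac1{1-q}+O(1).
$$
This contradicts $\kappa L<1$.
\end{proof}

Combining Propositions \ref{pro:loc} and \ref{pro:min}, we arrive at the
main result.

\begin{theorem}\label{th:main}
Let $Q$ be an irreducible transient kernel on $\Z^d$ which satisfies
\eqref{rate} and \eqref{subcrit}. Then, for every unit vector $\theta$
and every $x$, the limit
$$
h_\theta(x):=\lim_{y\to\infty,\ \hat y\to\theta}\frac{G(x,y)}{G(0,y)}
$$
exists. Each $h_\theta$ is a minimal harmonic function, and the map
$\theta\mapsto h_\theta$ is continuous and one-to-one. Consequently, the
Martin boundary is the unit sphere, and every nonnegative harmonic
function equals $\int h_\theta\,\Lambda(d\theta)$ for a unique finite
measure $\Lambda$.
\end{theorem}

\begin{proof}
Let $h$ and $h'$ be two subsequential limits in direction $\theta$. By
Proposition \ref{pro:loc}, both are harmonic and satisfy \eqref{tube}.
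So does $h+h'$, because $\P^{h+h'}=(\P^h+\P^{h'})/2$. By Proposition
\ref{pro:min}, $h+h'$ is minimal. As $h(0)=h'(0)=1$, we conclude that
$h=h'$. Hence the limit $h_\theta$ exists and is minimal.

The convergence holds along all sequences with $\hat y\to\theta$, so
continuity follows by a diagonal argument. By \eqref{tube}, $h_\theta$
determines $\theta$. The last assertion is the Martin representation
theorem \cite{Dy}, applied to the stochastic kernel
$Q(x,y)h_\theta(y)/h_\theta(x)$ with any fixed $\theta$.
\end{proof}

Let us compare this theorem with the stability results known to us.
Kurkova and Malyshev \cite{KM} treated planar walks modified at finitely
many sites. The extensions of the Ney--Spitzer theorem by Dussaule
\cite{Du} and Ballu \cite{Ba} concern Markov-additive processes, which
are still translation invariant. For elliptic operators, the Martin
boundary is known to be stable under small and semismall perturbations;
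see Murata \cite{Mu}, Ancona \cite{An} and the survey by Pinchover
\cite{Pi}. Those results come with comparability of the perturbed and
the unperturbed Green functions. By Corollary \ref{cor:green} below,
comparability already fails when $\delta(x)=-1/|x|$ for large $x$.

\begin{example}\label{ex:1}
Let the jumps be bounded, and suppose that
$$
Q(x,x+z)=\mu(z)+\frac{\mu_1(\hat x,z)}{|x|^\alpha}+R(x,z),\qquad\alpha>1/2,
$$
where $\mu_1$ is Lipschitz in its first argument. The second term
contributes only $O(|x|^{-1/2-\alpha}\log|x|)$ to $\omega(x)$. So
Theorem \ref{th:main} applies as soon as
$R(x,z)=o(\log\log|x|/|x|)$, with no regularity assumption on $R$.
\end{example}

\section{Perturbed random walk with two harmonic functions in one direction}
\label{sec:sharp}

Say that a direction $\theta$ {\it splits} if two different minimal
harmonic functions arise as limits of $K(\cdot,y)$ along sequences with
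$y\to\infty$ and $\hat y\to\theta$. In that case the conclusion of
Theorem \ref{th:main} fails.

\begin{theorem}\label{th:sharp}
Let $\mu$ and $\theta$ be arbitrary.

{\rm(i)} For every $\kappa>\kappa_*$ there is an irreducible transient
kernel $Q$ such that $\theta$ splits, $\kappa(Q)\le\kappa$ and,
uniformly in $z$,
$$
Q(x,x+z)=\mu(z)\bigl(1+O(\log\log|x|/|x|)\bigr).
$$
If $\mu$ is a probability distribution and $a(\theta)\ne0$, then $Q$ may
be chosen stochastic.

{\rm(ii)} There is an irreducible transient kernel $Q'$ such that
$\theta$ splits, $\kappa(Q')=0$ and
$\varepsilon(x)=O(\sqrt{\log\log|x|/|x|})$.
\end{theorem}

\begin{proof}
We prescribe a function $h$ whose Doob transform has two wells, and then
adjust the kernel so that $h$ is harmonic.

{\it Two profiles.} Put
$$
\zeta_*:=\frac{\sqrt{8\kappa}}{u_*},\qquad
w(\zeta):=\sqrt{2\kappa+\frac{\zeta^2-\zeta_*^2}4},\qquad
\Gamma(\zeta,p):=\frac{p(p-\zeta)}2=\frac{(p-\zeta/2)^2}2-\frac{\zeta^2}8 .
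$$
Since $u_*>1$, we have $w(\zeta)>|\zeta|/2$. Since
$\operatorname{artanh}(1/u_*)=u_*$,
$$
2\int_0^{\zeta_*}w(\zeta)\,d\zeta
=4\kappa\Bigl(\frac1{u_*}+\Bigl(1-\frac1{u_*^2}\Bigr)
\operatorname{artanh}\frac1{u_*}\Bigr)=4\kappa u_*>1 .
$$
So there are $0<\zeta_1<\zeta_2<\zeta_*$ and $\epsilon>0$ such that
$\Delta:=2(1-\epsilon)\int_{\zeta_1}^{\zeta_2}w(\zeta)\,d\zeta>1$.

Choose a smooth even function $f$ such that $f'$ vanishes outside
$(-\zeta_*,\zeta_*)$ and $0\le f'\le\zeta/2+w$ on $[0,\zeta_*]$, with
$f'=\zeta/2+w$ on $[\zeta_1,\zeta_2]$. For $\chi\in[0,1]$ and
$|\zeta|\le\zeta_*$ we have $|\chi f'(\zeta)-\zeta/2|\le w(\zeta)$.
Hence, for all $\zeta$,
\begin{equation}\label{range}
-\zeta_*^2/8\le\Gamma(\zeta,\chi f'(\zeta))\le\kappa-\zeta_*^2/8 .
\end{equation}
This interval has length $\kappa$ and contains zero. Choose also a
smooth nonincreasing function $g$, with compactly supported derivative,
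such that $g(\zeta_1)=0$ and $g'=-2(1-\epsilon)w$ on $[\zeta_1,\zeta_2]$.
Then $g(\zeta_2)=-\Delta$ and
\begin{equation}\label{neg}
\Gamma(\zeta,f'+g')-\Gamma(\zeta,f')=g'(w+g'/2)
=-2\epsilon(1-\epsilon)w^2\le-c\quad\mbox{on }[\zeta_1,\zeta_2].
\end{equation}

{\it Passage to the lattice.} As $d\ge2$, there is a vector
$\mathbf e\perp\theta$ with $\mathbf e\cdot\Sigma\mathbf e=1$. We use the
following functions of $x$:
$$
t:=\frac{\theta\cdot x}{|m|},\qquad x^\perp:=x-tm,\qquad
\ell:=\log\log t,\qquad\zeta:=\frac{\mathbf e\cdot x}{\sqrt{t\ell}} .
$$
Let $\chi_0$ and $\chi_1$ be smooth functions with values in $[0,1]$.
The first is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The second is
$1$ on $[-\infty,2/3]$ and $0$ on $[3/4,\infty)$. For a large $t_0$ and
$F\in\{f,g,f+g\}$, put
$$
\chi(x):=\chi_0(t/t_0)\,\chi_1\Bigl(\frac{\log|x^\perp|}{\log t}\Bigr),
\qquad\psi_F(x):=\ell\,F(\zeta)\chi(x)
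$$
in the horn $\mathcal H:=\{t\ge t_0,\ |x^\perp|\le t^{3/4}\}$, and put
$\psi_F:=0$ elsewhere. The function $\psi_F$ is smooth, and
$\sup|\nabla\psi_F|\to0$ as $t_0\to\infty$. As $x\to\infty$ in
$\mathcal H$,
$$
\nabla\chi=O(t^{-2/3}),\quad\nabla^2\chi=O(t^{-4/3}),\quad
m\cdot\nabla\chi=O\Bigl(\frac1{t\log t}\Bigr),\quad
x\cdot\nabla\chi=O\Bigl(\frac1{\log t}\Bigr).
$$
Write $p:=\chi F'(\zeta)$. Since $F'$ has compact support,
differentiation gives $\nabla^2\psi_F=O(1/t)$ and
\begin{equation}\label{deriv}
\nabla\psi_F=\sqrt{\frac\ell t}\,(p\mathbf e+o(1)),\quad
m\cdot\nabla\psi_F=\frac\ell t\Bigl(-\frac{\zeta p}2+o(1)\Bigr),\quad
x\cdot\nabla\psi_F=\ell\Bigl(\frac{\zeta p}2+o(1)\Bigr).
\end{equation}
Consider $J_F(x):=\sum_z\mu_a(z)e^{\psi_F(x+z)-\psi_F(x)}$. The terms
with $|z|>(\log|x|)^2$ contribute less than any power of $1/|x|$. In the
remaining terms we expand the exponential to second order. As
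$\sum_z\mu_a(z)(\mathbf e\cdot z)^2=1$, we obtain
\begin{equation}\label{J}
J_F(x)=1+\frac\ell t\bigl(\Gamma(\zeta,\chi F'(\zeta))+o(1)\bigr)
\ \mbox{ in }\mathcal H,\qquad
J_F(x)=1+O(1/|x|)\ \mbox{ outside }\mathcal H .
\end{equation}

{\it The kernel.} Let $\xi$ be a bounded function with
$\sum_z\mu_a(z)\xi(z)=1$. If $\mu$ is a probability distribution and
$a\ne0$, we also require that $\sum_z\mu(z)\xi(z)=0$. This is possible
because $\mu$ and $\mu_a$ are then not proportional. Define
$$
Q(x,x+z):=\mu(z)(1+q(x)\xi(z)),\qquad
q(x):=\frac{1-J_f(x)}{\sum_z\mu_a(z)\xi(z)e^{\psi_f(x+z)-\psi_f(x)}} .
$$
By construction $h(x):=e^{a\cdot x+\psi_f(x)}$ is harmonic, and $Q$ is
stochastic under the additional requirement on $\xi$. For large $t_0$
the entries of $Q$ lie between those of $\mu$ multiplied by two
constants close to one. Thus $Q$ is irreducible, and it is transient
because $\inf\varphi<1$.

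The denominator of $q(x)$ tends to $1$, and
$\delta(x)=q(x)\sum_z\mu_{a(\hat x)}(z)\xi(z)$. By \eqref{J}, both
$q(x)$ and $\delta(x)$ equal
$-\frac\ell t(\Gamma(\zeta,\chi f'(\zeta))+o(1))$ in $\mathcal H$ and
are $O(1/|x|)$ elsewhere. Near $\mathcal H$ we have
$\ell/t\sim|m(\hat x)|\log\log|x|/|x|$. So $Q$ converges at the stated
rate, and \eqref{range} gives $\kappa(Q)\le\kappa$.

{\it Trapping.} Let $X_n$ be the chain with kernel
$P^h(x,y):=Q(x,y)h(y)/h(x)$, and let $W:=e^{\psi_g}$. Where $\chi=1$,
$$
\frac{P^hW}{W}=J_{f+g}+q(1+o(1))
=1+\frac\ell t\bigl(\Gamma(\zeta,f'+g')-\Gamma(\zeta,f')+o(1)\bigr).
$$
By \eqref{neg}, $P^hW\le W$ there if $\zeta\in[\zeta_1,\zeta_2]$ and $t$
is large. If instead $\zeta\ge\zeta_2$, then $W\le(\log t)^{-\Delta}$.
Hence
\begin{equation}\label{lyap}
P^hW-W\le\frac{C\log\log t}{t(\log t)^\Delta}
\quad\mbox{where }\chi=1,\ \zeta\ge\zeta_1\mbox{ and $t$ is large}.
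\end{equation}
Also $W\ge1$ where $\zeta<\zeta_1$.

Start the chain at a point $x$ with large $t=t_1$, with
$\zeta\ge\zeta_2$ and with $|x^\perp|\le t_1^{3/5}$. Let $T$ be the first
$n$ such that $|X_n-(t_1+n)m|>\frac12(t_1+n)^{2/3}$. Before time $T$ we
have $\chi(X_n)=1$, and the deviations of the local drifts from $m$ add
up to $O((t_1+n)^{3/5})$, by \eqref{deriv}. The inequality \eqref{bern},
which does not require $\mu(0)>0$, shows that the probability of
$\{T<\infty\}$ tends to zero as $t_1\to\infty$. By \eqref{lyap} and
optional stopping, the probability of entering $\{\zeta<\zeta_1\}$
before time $T$ is at most
$$
(\log t_1)^{-\Delta}+C\sum_{n\ge t_1}\frac{\log\log n}{n(\log n)^\Delta}.
$$
This also tends to zero, because $\Delta>1$. Since $f$ is even, the same
argument applies with $-\mathbf e$ in place of $\mathbf e$. By
irreducibility, the two disjoint shift-invariant events
$$
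\Omega_\pm:=\{X_n/n\to m\mbox{ and }\pm\mathbf e\cdot X_n>0\mbox{ for all large }n\}
$$
both have positive $\P^h$-probability.

By the boundary theory of transient chains \cite{Dy}, $K(\cdot,X_n)$
converges $\P^h$-a.s.\ to a minimal harmonic function, and this limit
generates the invariant $\sigma$-field up to null sets. Its values on
$\Omega_+$ and on $\Omega_-$ therefore lie a.s.\ in disjoint sets. So
$\theta$ splits, and (i) is proved.

For (ii), take $Q$ from (i) and put
$Q'(x,y):=Q(x,y)e^{\psi_f(x)-\psi_f(y)}$. This multiplies the Martin
kernel and all harmonic functions by $e^{\psi_f(x)}$, so $\theta$ still
splits. The bound on $\varepsilon(x)$ follows from \eqref{deriv}. In
$\mathcal H$ the vector $m(\hat x)$ is $x/t$ multiplied by a scalar
tending to one. Expanding as in \eqref{J} and using the last relation in
\eqref{deriv} with $F=f$, we find that the excess of mass of $Q'$ equals
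$$
q(x)-m(\hat x)\cdot\nabla\psi_f+\frac{\ell p^2}{2t}+o(\ell/t)
=q(x)+\frac\ell t\,\Gamma(\zeta,p)+o(\ell/t)=o(\ell/t).
$$
Outside $\mathcal H$ it is $O(1/|x|)$. Hence $\kappa(Q')=0$.
\end{proof}

\section{Positive recurrent Markov chains: exact asymptotics in a given direction}
\label{sec:stat}

Now let $Q$ be the kernel of an irreducible positive recurrent Markov
chain on a set $S\subset\Z^d$, with stationary distribution $\pi$. We
assume \eqref{rate} only on a subset $S_0\subset S$, and put $\delta:=0$
outside $S_0$. The main example is a queueing network, where $S$ is the
orthant and $S\setminus S_0$ is a layer along its faces.

\begin{theorem}\label{th:stat}
Let $S_0$ contain all but finitely many lattice points of an open cone
$\mathcal C$, and let $\theta_0\in\mathcal C$ be a unit vector. Suppose
that $\omega(x)\le\gamma(|x|)$ for all large $x\in\mathcal C$, where
$\gamma$ is decreasing and integrable. Suppose also that
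\begin{equation}\label{flux}
\sum_{x\in S\setminus S_0}\ \sum_{y\in S_0}
\pi(x)Q(x,y)e^{a(\theta_0)\cdot y+\eta|y|}<\infty\quad\mbox{for some }\eta>0.
\end{equation}
Then there is $c\in(0,\infty)$ such that
$$
\pi(y)\sim c\,|y|^{-(d-1)/2}e^{-\rho(y)+A(y)}
\quad\mbox{as }y\to\infty,\ \hat y\to\theta_0 .
$$
\end{theorem}

This is a multidimensional counterpart of Theorem 2 and Corollary 1 of
\cite{DKW}. Exact asymptotics for chains in the quadrant which are
homogeneous away from the axes were obtained by Borovkov and Mogulskii
\cite{BM}; see Ignatiouk-Robert \cite{Ig} for a classification of the
possible regimes. Condition \eqref{flux} selects directions in which the
boundary does not dominate. The next example shows how to check it.

\begin{example}
Let $S=(\Z^+)^d$, let the jumps be bounded, and let
$S_0=\{x:\min_ix_i\ge M\}$. Let $\theta_0$ have positive coordinates.
Suppose that
$$
\limsup_{x\to\infty,\ x\in S\setminus S_0}\ \sum_zQ(x,x+z)e^{a(\theta_0)\cdot z}<1 .
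$$
If $b$ is an interior point of $D$ close to $a(\theta_0)$, then
$\sum_zQ(x,x+z)e^{b\cdot z}\le1-c$ for all large $x\in S$. Hence
$\sum_x\pi(x)e^{b\cdot x}<\infty$, by the drift criterion
\cite[Theorem 14.3.7]{MT}. Take
$b=a(\theta_0)+\epsilon((1,\ldots,1)-Re_i)$, where $e_i$ is the $i$th
basis vector, $R$ is large and $\epsilon$ is small. This point is
interior to $D$, and $b\cdot x\ge a(\theta_0)\cdot x+\epsilon|x|-C$ on
$\{x_i<M\}$. So \eqref{flux} holds.

Assume in addition that on $S_0$ the kernel is as in Example \ref{ex:1},
with $\alpha=1$ and $R(x,z)=O(|x|^{-2})$. Put
$\delta_1(\theta):=\sum_z\mu_1(\theta,z)e^{a(\theta)\cdot z}$. Then
Theorem \ref{th:stat} gives
$$
\pi(y)\sim c\,|y|^{\delta_1(\hat y)/|m(\hat y)|-(d-1)/2}e^{-\rho(y)},
$$
so the power of $|y|$ depends on the direction.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:stat}]
We use the same small $\eta$ in \eqref{rate} and \eqref{flux}. Let
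$\Theta\subset\mathcal C$ be a compact neighbourhood of $\theta_0$ in
the unit sphere on which $|a(\theta)-a(\theta_0)|\le\eta/2$. Let $E$ be
$S_0$ with a large ball removed. Since $t\gamma(t)\to0$, the assumptions
of Section \ref{sec:chains} hold. Decomposing the stationary chain at
its last visit to $S\setminus E$, we get
\begin{equation}\label{last}
\pi(y)=\sum_{n=0}^\infty\nu Q_E^n(y),\quad y\in E,\qquad\mbox{where }
\nu(x):=\sum_{x'\in S\setminus E}\pi(x')Q(x',x).
\end{equation}
The measure $\nu$ satisfies \eqref{nu}, by \eqref{flux} and \eqref{rate}.

The sequence $\gamma_n$ is now summable. By \eqref{late} and
\eqref{early}, $Z_n$ converges to a limit $Z_\infty$, which is positive
if the underlying chain never leaves $E$. The same estimates give
$\sup_nZ_n\le Ce^{c_0r^2/4}$ and, as $s\to\infty$,
\begin{equation}\label{freeze}
Z_n=(1+o(1))Z_s\quad\mbox{uniformly in }s\le n\le\infty
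\mbox{ on the event }\{r\le\log s\}.
\end{equation}
In view of \eqref{rtail}, it follows that
$\E Z_s\to f(\theta):=\E Z_\infty<\infty$ uniformly in
$\theta\in\Theta$. For fixed $s$, the quantity
$\E Z_s=e^{-A(sm)}\sum_x\nu Q_E^s(x)e^{a\cdot x}$ is continuous in
$\theta$. Hence $f$ is continuous. As $\pi(x_\theta)>0$, formula
\eqref{last} shows that $x_\theta$ can be reached inside $E$ from the
support of $\nu$. By \eqref{stay}, $f(\theta)>0$.

Now take $\theta=\hat y$ and use the notation of Proposition
\ref{pro:end}. Note that $\lambda\le\log s$ for large $y$. By
\eqref{last}, \eqref{FK}, Proposition \ref{pro:end} and \eqref{freeze},
$$
\pi(y)e^{\rho(y)-A(y)}=(1+o(1))\sum_{|n-N|\le C\lambda\sqrt N}
\E\{Z_s;X_n=y,\ r\le\lambda\}+O(e^{-c\lambda^2}).
$$
Replace $\{r\le\lambda\}$ by the event
$\{|X_s-sm|\le C\lambda\sqrt s\}$, which is larger by \eqref{dev}. The
error is at most $N\,\E\{Z_s;r>\lambda\}=O(e^{-c\lambda^2})$. The Markov
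property at time $s$ and \eqref{hit} now give
\begin{align*}
\pi(y)e^{\rho(y)-A(y)}
&\sim\frac{f(\hat y)}{(2\pi N)^{d/2}\sqrt{\det\Sigma}}
\sum_{|n-N|\le C\lambda\sqrt N}\bigl(e^{-(n-N)^2\|m\|^2/2N}+O(N^{-c})\bigr)\\
&\sim\frac{f(\hat y)}{(2\pi N)^{(d-1)/2}\,\|m\|\sqrt{\det\Sigma}} .
\end{align*}
Here $N=|y|/|m|$, and $f$, $m$ and $\Sigma$ are continuous in the
direction. The theorem follows.
\end{proof}

The same argument applies to transient kernels.

\begin{corollary}\label{cor:green}
Let $Q$ be an irreducible transient kernel on $\Z^d$ satisfying
\eqref{rate}. Suppose that $\omega(x)\le\gamma(|x|)$ for large $x$,
where $\gamma$ is decreasing and integrable. Then, for every $\theta$,
there is $c(\theta)\in(0,\infty)$ such that, for all $x$,
$$
G(x,y)\sim c(\theta)h_\theta(x)|y|^{-(d-1)/2}e^{-\rho(y)+A(y)}
\quad\mbox{as }y\to\infty,\ \hat y\to\theta .
$$
\end{corollary}

\begin{proof}
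Let $E$ be the complement of a large ball, and define $\nu$ by
\eqref{entr}. Then $G(0,y)=\sum_n\nu Q_E^n(y)$ for $y\in E$. The proof
of Theorem \ref{th:stat} used only this representation and the
positivity of its left-hand side, so it gives the result for $x=0$.
Since $\kappa(Q)=0$, Theorem \ref{th:main} extends it to all $x$.
\end{proof}

Two borderline cases are not decided by Theorems \ref{th:main} and
\ref{th:sharp}, namely $\kappa(Q)=\kappa_*$ and $\alpha=1/2$. For
$\alpha<1/2$, part (ii) of Theorem \ref{th:sharp} shows that even
$\kappa(Q)=0$ is not sufficient, so a positive result in that range
requires further assumptions on the jumps.

\end{document}
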